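\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\hol}{\mathcal{O}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{claim}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\begin{document}

\title{Burniat surfaces and their mod 2 cohomology rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

A basic problem in the classification of surfaces of general type with $p_g=0$ is to recognize, from topological data, the connected component of the moduli space in which a given surface lies (see \cite{survey}).

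The Burniat surfaces \cite{burniat} are a natural test case. They are bidouble covers of the plane branched on nine lines, and have $p_g=0$ and $2\le K^2\le 6$. Those with $K^2=6$ are called primary. Mendes Lopes and Pardini \cite{mlp} proved that a minimal surface with $p_g=0$, $K^2=6$ and bicanonical map of degree $4$ is a primary Burniat surface, and that these surfaces form a connected component.

Bauer and Catanese \cite{BC1} computed the fundamental groups of all Burniat surfaces, and proved that a surface with the homotopy type of a primary Burniat surface is itself a Burniat surface. In this case the fundamental group contains $\ZZ^6$, and the surface is recovered from the Albanese map of an \'etale cover.

For $K^2=4$ no such map exists, since the fundamental group is the finite group $\HH\times(\ZZ/2\ZZ)^2$, where $\HH$ is the quaternion group of order $8$. There are moreover two families with this group. The non nodal Burniat surfaces form a connected component of dimension $2$ \cite{BC2}. The nodal ones, together with the so called extended Burniat surfaces, form a connected component of dimension $3$ \cite{BC3}.

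We show that each of these three components is determined by a finite algebra over $\FF_2$.

\begin{theo}\label{main}
Let $B$ be a Burniat surface with $K^2=6$ or $K^2=4$. Let $S$ be a smooth complex projective surface with $p_g=0$ such that the graded rings $H^*(S,\FF_2)$ and $H^*(B,\FF_2)$ are isomorphic. Then $S$ is minimal of general type, and:

\noindent i) if $B$ is primary, $S$ is a primary Burniat surface;

\noindent ii) if $K_B^2=4$ and $B$ is non nodal, $S$ is a non nodal Burniat surface with $K^2=4$;

\noindent iii) if $K_B^2=4$ and $B$ is nodal, $S$ is a nodal or extended Burniat surface with $K^2=4$.
\end{theo}

Nothing is assumed about odd torsion or about the Betti numbers of covers. In case i), even the fact that $\pi_1(S)$ is infinite is part of the conclusion.

For $K^2=4$ we obtain also the analogue of the theorem of Bauer and Catanese, and we can tell the two components apart.

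\begin{theo}\label{homotopy}
i) A smooth complex projective surface which is homotopically equivalent to a Burniat surface $B$ with $K^2=4$ lies in the connected component of $B$.

\noindent ii) A nodal and a non nodal Burniat surface with $K^2=4$ are not homotopically equivalent.

\noindent iii) A surface with $p_g=0$, $K^2=4$ and $\pi_1\cong\HH\times(\ZZ/2\ZZ)^2$ lies in one of the two components if and only if its universal cover is spin. The canonical model of the universal cover is then a complete intersection of five quadrics in $\PP^7$.
\end{theo}

Our substitute for the Albanese map is a half canonical map. For these surfaces $w_2$ turns out to be a quadratic polynomial in classes of degree one. Hence on an \'etale cover the canonical bundle has a square root $L$, on which a finite Heisenberg group acts. As the signature is negative, prescribed representations of this group must occur in $H^0(L)$. Products of these sections are canonical forms, and the cohomology ring shows that most eigenspaces of canonical forms have dimension one. The resulting quadratic equations suffice to reconstruct the surface.

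Finding equations of an \'etale cover by counting eigensections is the method used by Miyaoka \cite{miyaoka} and Reid \cite{reid} for $K^2\le2$, there applied to canonical forms. Half canonical maps of even surfaces were studied by Horikawa and by Konno (see \cite{konno}), and the use of Heisenberg groups to produce equations goes back to Mumford \cite{mumford}.

Our method does not settle the case $K^2=5$ (see Remark \ref{five}). Nor do we decide whether the homology groups alone determine the primary Burniat surfaces.

\section{Quadratic forms and Heisenberg groups}\label{heis}

We collect here some classical facts. Let $G$ be a finite $\FF_2$-vector space and $V$ its dual, which we also view as the group of characters of $G$.

The space $\Sym^2V$ of quadratic forms on $G$ equals $H^2(G,\FF_2)$. A form $\phi$ corresponds to the central extension
$$1\to\{\pm1\}\to G_\phi\to G\to 1$$
in which the lifts of $g$ have square $(-1)^{\phi(g)}$. Commutators are given by the polar form of $\phi$. A representation is called \emph{odd} if $-1$ acts as $-\mathrm{Id}$.

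Suppose that the polar form has rank $2n$ and a radical of dimension $k$. Then $G_\phi$ has $2^k$ irreducible odd representations $W$. They have dimension $2^n$, they are twists of each other by characters of $G$, and $W\otimes W$ is a sum of distinct characters of $G$.

If $k=0$, we call $\phi$ nondegenerate. Then $W$ is unique, hence self dual. If $M\subset G$ is Lagrangian for the polar form, its preimage in $G_\phi$ is abelian. Under this preimage $W$ splits into lines with distinct characters, and these lines are permuted simply transitively by $G/M$.

The basic example is $\phi=\alpha_1\beta_1+\alpha_2\beta_2$, where $\alpha_1,\alpha_2,\beta_1,\beta_2$ is a basis of $V$. Then $W$ has a basis $x_v$, $v\in\FF_2^2$, and the lifts of $g$ act as $\pm T_g$, where
\begin{equation}\label{standard}
T_g\,x_v=(-1)^{\beta(g)\cdot v}\,x_{v+\alpha(g)} .
\end{equation}
Since $-1$ is a commutator, a semi-invariant homogeneous polynomial has even degree. Up to scalars, the semi-invariant quadrics are the ten nondegenerate quadrics
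\begin{equation}\label{quadrics}
Q_{s,t}=\sum_v(-1)^{s\cdot v}x_vx_{v+t},\qquad s,t\in\FF_2^2,\quad s\cdot t=0 .
\end{equation}
The character of $Q_{s,t}$ is $s\cdot\alpha+t\cdot\beta$. In particular $Q_{0,0}$ is invariant.

\section{Half canonical forms on \'etale covers}\label{half}

In this section $S$ is a smooth projective surface with $p_g=q=0$. We set $G:=H_1(S,\FF_2)$ and $V:=H^1(S,\FF_2)$, and we identify $V$ with the $2$-torsion subgroup of $\Pic(S)$. For $\eta\in V$, the reduction of $c_1(\eta)$ modulo $2$ is the cup square $\eta^2$.

Let $\pi\colon Y\to S$ be the \'etale cover with group $G$. Then
$$H^0(K_Y)=\bigoplus_{\eta\ne0}H^0(K_S+\eta),\qquad q(Y)=\sum_{\eta\neq 0} h^1(\eta),$$
and $h^0(K_S+\eta)=1+h^1(\eta)$ for $\eta\neq0$. We call $\eta$ \emph{irregular} if $h^1(\eta)>0$, that is, if the associated double cover of $S$ is irregular.

\begin{defin}
Consider the cup product $\Sym^2V\to H^2(S,\FF_2)$. A quadratic form is a \emph{relation} if its image is $0$, and a \emph{Wu form} if its image is $w_2(S)$.
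\end{defin}

Both notions depend only on the ring $H^*(S,\FF_2)$, because $w_2$ is the unique class such that $w_2u=u^2$ for all $u\in H^2(S,\FF_2)$.

A form $\phi$ is a relation if and only if $\pi_1(S)\to G$ lifts to $G_\phi$. By the five term exact sequence, the space of relations is isomorphic to
\begin{equation}\label{fiveterm}
H^1(\pi_1(Y),\FF_2)^G .
\end{equation}

\begin{lemma}\label{irregular}
If $\eta$ is irregular, there is a relation $\xi(\xi+\eta)$ with $\xi\ne0,\eta$.
\end{lemma}

\begin{proof}
Let $\pi_1(S)$ act on $\ZZ$ through the sign $\eta$. By assumption the first cohomology group of this module has an element of infinite order. This gives an action of $\pi_1(S)$ on $\RR$ by maps $t\mapsto\pm t+n$, $n\in\ZZ$, with sign $\eta$ and without a common fixed point.

The image is an infinite dihedral group $\ZZ/2\ZZ*\ZZ/2\ZZ$. The two characters dual to its generators have sum $\eta$ and cup product zero.
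\end{proof}

\begin{lemma}\label{surface}
Assume that at most four elements of $V$ are irregular. Let $G$ act on $\PP^3$ through a group of order at least $16$, and let $Y\dashrightarrow\PP^3$ be an equivariant rational map whose image lies in no plane. Then the image is a surface.
\end{lemma}

\begin{proof}
Otherwise, let $C$ be the normalization of the image curve. The group acts faithfully on $C$, since the image spans $\PP^3$, and $C/G\cong\PP^1$, since $q(S)=0$.

Take a $4$-dimensional space of characters of this group. Each nonzero character gives a double cover of $\PP^1$, and the branch sets of these covers form a binary code of dimension $4$ with even weights. The words of weight $2$ are the edges of a disjoint union of complete graphs, on $n_1,n_2,\dots$ vertices, with $\sum(n_i-1)\le4$. So there are at most $10$ of them.

Hence at least five of the double covers have positive genus. They are dominated by the corresponding \'etale double covers of $S$, a contradiction.
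\end{proof}

Let now $Z\to S$ be a connected finite \'etale Galois cover which factors through $Y$, and let $\Pi$ be its group. Given $\phi\in\Sym^2V$, set $\hat\Pi:=\Pi\times_GG_\phi$. A representation of $\hat\Pi$ is odd if $(1,-1)$ acts as $-\mathrm{Id}$.

\begin{prop}\label{index}
Let $\phi$ be a Wu form.

\noindent i) There is a line bundle $L$ on $Y$ with an action of $G_\phi$, in which $-1$ acts as $-\mathrm{Id}$, and with an equivariant isomorphism $L^{\otimes2}\cong\hol_Y(K_Y)$. In particular $S$ contains no $(-1)$-curve.

\noindent ii) If $K_S^2<8$ and $W$ is an irreducible odd representation of $\hat\Pi$, then $W$ or $W^\vee$ occurs in $H^0(Z,L)$.
\end{prop}

\begin{proof}
i) Take a good open cover $\{U_i\}$ of $S$, with transition functions $k_{ij}$ for $K_S$ and $g_{ij}\in G$ for $Y$. Choose square roots $l_{ij}$ of $k_{ij}$ and lifts $\hat g_{ij}\in G_\phi$ of $g_{ij}$. Their coboundaries are cocycles with values in $\{\pm1\}$, which represent $w_2(S)$ and the image of $\phi$ respectively. After changing the signs of some $l_{ij}$, these two cocycles are equal.

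The pairs $(\hat g_{ij},l_{ij})$ then glue the spaces $U_i\times(G_\phi\times\CC)/\pm1$ to a line bundle $L$ on $Y=\bigcup_i U_i\times G$. The group $G_\phi$ acts on $L$ by multiplication on the other side, and $L$ has the required properties. A $(-1)$-curve of $S$ would lift to $Y$, where $K_Y$ is divisible by $2$.

ii) Since $\Pi$ acts freely, the holomorphic Lefschetz formula shows that the character of $\sum(-1)^iH^i(Z,L)$ vanishes outside $(1,\pm1)$. By Riemann--Roch, $\chi(Z,L)=|\Pi|(1-K_S^2/8)$. The multiplicity of $W$ in this virtual representation is therefore
$$(1-K_S^2/8)\dim W>0 .$$
So $W$ occurs in $H^0(Z,L)$ or in $H^2(Z,L)\cong H^0(Z,L)^\vee$.
\end{proof}

\begin{rema}\label{hodge}
Let $L$ be nef and big, and $L\sim N+D$ with $N$ nef and $D$ effective. Then $L^2=N^2+ND+LD\ge N^2$. If equality holds, then $LD=D^2=0$, so $D=0$ by the Hodge index theorem.
\end{rema}

\section{The relations and the Wu forms of Burniat surfaces}\label{rings}

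Wu forms will be found by means of the following observation.

\begin{lemma}\label{double}
Let $2H,2H',2H''$ be distinct members of a base point free pencil on $S$, and set $\xi:=H'-H$, $\xi':=H''-H\in V$. Then the class of $H$ in $H^2(S,\FF_2)$ is $\xi\xi'$.
\end{lemma}

\begin{proof}
Suitable equations $h,h',h''$ of the three divisors satisfy $h^2+h'^2+h''^2=0$, and they have no common zero. So they embed $\hol_S(-H)$ as an isotropic subbundle in the complexification of the real orthogonal bundle $E:=\RR\oplus\xi_\RR\oplus\xi'_\RR$. Taking real parts embeds $\hol_S(-H)$ as a real subbundle of rank $2$ of $E$. By the Whitney formula, $H\equiv w_2(E)=\xi\xi'$.
\end{proof}

We recall from \cite[Sections 1--3]{BC1} Inoue's description \cite{inoue} of a primary Burniat surface $B$. Indices are taken modulo $3$.

Let $\mathcal E_i=\CC/(\ZZ e_i\oplus\ZZ e_i')$ be elliptic curves with coordinates $z_i$. Let $\gamma_i$ be the affine map of $\CC^3$ which adds $e_i/2$ to $z_i$, changes the sign of $z_{i+1}$, and fixes $z_{i-1}$. Then $B$ is the free quotient, by $\langle\gamma_1,\gamma_2,\gamma_3\rangle\cong(\ZZ/2\ZZ)^3$, of a smooth hypersurface
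$$\hat X=\{u_1(z_1)u_2(z_2)u_3(z_3)=c\}\subset\mathcal E_1\times\mathcal E_2\times\mathcal E_3 .$$
Here $u_i$ is an elliptic function of degree $2$, with poles at $e_i'/2$ and $(e_i+e_i')/2$, such that $u_i(-z)=u_i(z+e_i/2)=-u_i(z)$.

The group $\Gamma=\pi_1(B)$ is generated by the $\gamma_i$ and by the translations $e_i'$. Their classes form a basis of $H_1(B,\ZZ)\cong(\ZZ/2\ZZ)^6$, and $[\Gamma,\Gamma]=\langle e_i,2e_i'\rangle\cong\ZZ^6$.

Let $a_i,b_i$ be the basis of $V$ dual to $\gamma_i,e_i'$. A second basis is
$$\alpha_1:=a_3+a_1,\quad \alpha_2:=a_1+a_2,\quad \epsilon:=a_1+a_2+a_3,$$
$$\beta_1:=b_1+b_3,\quad \beta_2:=b_2+b_3,\quad \delta:=b_1+b_2+b_3 .$$

\begin{prop}\label{ring6}
Let $B$ be a primary Burniat surface.

\noindent i) If $\xi(\xi+\eta)$ is a relation, with $\eta\neq 0$ and $\xi\ne0,\eta$, then $\eta\in\{a_1,a_2,a_3\}$.

\noindent ii) $\alpha_1\beta_1+\alpha_2\beta_2+\epsilon^2$ is a Wu form.
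\end{prop}

\begin{proof}
An element of $\Gamma$ acts on the $i$-th coordinate by
\begin{equation}\label{action}
z_i\mapsto\pm z_i+m\,e_i/2+n\,e_i' .
\end{equation}
The sign, the parity of $m$ and the parity of $n$ are the characters $a_{i-1}$, $a_i$ and $b_i$ respectively.

i) The two real coordinates of $z_i$ give two infinite dihedral quotients of $\Gamma$. Hence we have the six independent relations
$$a_i(a_i+a_{i-1}),\qquad b_i(b_i+a_{i-1}).$$
They span all relations, because the space (\ref{fiveterm}) has dimension at most $6$.

A combination of them, with coefficients $\lambda_i$ and $\mu_i$, has polar form $\sum(\lambda_ia_i+\mu_ib_i)\wedge a_{i-1}$. This has rank at least $4$ if two of the $\mu_i$ are nonzero, or if $\mu_i=\lambda_{i+1}=1$ for some $i$. Such a relation is not a product. Up to a cyclic permutation, the remaining nonzero relations are
$$u(u+a_3),\qquad u^2+a_3(u+a_2+a_3),\qquad \alpha_1^2+\alpha_1\alpha_2+\alpha_2^2,$$
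where $0\ne u\in\langle a_1,b_1\rangle$. Only the first one factors over $\FF_2$, and the sum of its factors is $a_3$.

ii) The quotient of $\CC$ by the group (\ref{action}) is $\PP^1$, so $z_i$ induces a morphism $B\to\PP^1$. It has four double fibres $2H_i^{mn}$, $m,n\in\{0,1\}$, lying over the fixed points of the involutions $z\mapsto-z+me_i/2+ne_i'$.

The difference of two half fibres is the character which is nontrivial exactly on the two corresponding involutions among these four. Thus
$$H_i^{00}-H_i^{01}=a_{i-1}+a_i,\qquad H_i^{11}-H_i^{01}=b_i .$$
By Lemma \ref{double}, the class of $H_i^{01}$ modulo $2$ is $(a_{i-1}+a_i)b_i$.

The residue on $\hat X$ of $dz_1\wedge dz_2\wedge dz_3/(u_1u_2u_3-c)$ has character $\epsilon$, and its divisor is cut out by the poles of the $u_i$. Hence $K_B+\epsilon\sim\sum_iH_i^{01}$, and
$$w_2(B)=\sum_i(a_{i-1}+a_i)b_i+\epsilon^2=\alpha_1\beta_1+\alpha_2\beta_2+\epsilon^2 .\qedhere$$
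\end{proof}

\begin{prop}\label{ring4}
A Burniat surface $B$ with $K^2=4$ has the following property.
\begin{itemize}
\item[$(*)$] The space $V$ has dimension $4$. The only nonzero relation is $\nu=\alpha_1^2+\alpha_1\alpha_2+\alpha_2^2$, for some independent $\alpha_1,\alpha_2\in V$. There exists a Wu form.
\end{itemize}
\end{prop}

\begin{proof}
By \cite[Section 3]{BC1} we have $\pi_1(B)\cong\HH\times(\ZZ/2\ZZ)^2$, which is the group $G_\nu$. The first two assertions follow from this and from (\ref{fiveterm}).

Let $P_1,P_2,P_3$ be the centres of the three pencils of lines in Burniat's configuration, and let $P_4,P_5$ be the two further triple points. Let $\Sigma$ be the blow up of the plane in these five points, with exceptional curves $E_i$ and line class $\ell$. Then $B$ is a bidouble cover of $\Sigma$, branched on $E_1,E_2,E_3$ and on the strict transforms of the nine lines, and $2K_B$ is the pull back of $-K_\Sigma$.

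Write $\ell_{ij}$ for the strict transform of the line $P_iP_j$. It is a branch curve whenever $i\le3$. We exhibit two base point free pencils with sum $-K_\Sigma$, each having three members supported in the branch locus.

In the non nodal case, with $\{i,j,k\}=\{1,2,3\}$, we take
$$\ell_{i4}+E_i\in|\ell-E_4|,\qquad \ell_{i5}+\ell_{jk}\in|2\ell-E_1-E_2-E_3-E_5| .$$

In the nodal case we may assume that $P_1,P_4,P_5$ are collinear. Then one of the nine lines, say $\ell'$, contains $P_1$ and no other $P_i$. We take
$$\ell_{12}+E_2,\quad \ell_{13}+E_3,\quad \ell'\ \in|\ell-E_1|,$$
$$\ell_{24}+\ell_{35},\quad \ell_{25}+\ell_{34},\quad \ell_{23}+\ell_{14}+E_1\ \in|2\ell-E_2-E_3-E_4-E_5| .$$

All these members pull back to double divisors. Hence $K_B\sim H_1+H_2+\eta$, where $\eta\in V$ and Lemma \ref{double} applies to $H_1$ and $H_2$. Therefore $w_2(B)$ has the form $\xi_1\xi_1'+\xi_2\xi_2'+\eta^2$.
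\end{proof}

\begin{rema}\label{invariants}
Let $S$ and $B$ be as in Theorem \ref{main}. As $H_1(B,\ZZ)$ has exponent $2$, the cup square is injective on $H^1(B,\FF_2)$, hence also on $H^1(S,\FF_2)$. It vanishes on reductions of integral classes, so $q(S)=0$.

The Euler numbers of $S$ and $B$ agree, whence $K_S^2=K_B^2$ by Noether's formula. Since $S$ has a Wu form, it is minimal. Having $K_S^2>0$ and not being simply connected, it is of general type.
\end{rema}

\section{Primary Burniat surfaces are determined by their cohomology ring}\label{primary}

In this section we prove part i) of Theorem \ref{main}. So $S$ is minimal of general type with $K_S^2=6$, and the conclusions of Proposition \ref{ring6} hold for $S$. By Lemma \ref{irregular}, only $a_1,a_2,a_3$ can be irregular. In particular Lemma \ref{surface} applies.

Let $L$ be the line bundle on $Y$ given by the Wu form
$$\phi=\alpha_1\beta_1+\alpha_2\beta_2+\epsilon^2 .$$
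Let $W$ be the odd representation of $G_\phi$ in which the lifts of $g$ act as $\pm\sqrt{-1}^{\,\epsilon(g)}T_g$, with $T_g$ as in (\ref{standard}). The four irreducible odd representations are
$$W,\quad W^\vee=W\otimes\epsilon,\quad W\otimes\delta,\quad (W\otimes\delta)^\vee=W\otimes(\delta+\epsilon).$$
By Proposition \ref{index}, one of the first two and one of the last two occur in $H^0(Y,L)$. We obtain eight linearly independent sections
$$x_0,x_1,x_2,x_3,\ y_0,y_1,y_2,y_3\in H^0(Y,L),$$
where $1,2,3$ now denote the nonzero elements of $\FF_2^2$. A lift of $g$ acts on each of the two quadruples by a multiple of $T_g$. The ratio of the two factors is the character $\delta$ or $\delta+\epsilon$.

For $\{t,j,k\}=\{1,2,3\}$ we set
$$p_t:=x_0x_t,\quad p_t':=x_jx_k,\qquad q_t:=y_0y_t,\quad q_t':=y_jy_k .$$
By (\ref{quadrics}), for each sign the sections $p_t\pm p_t'$ and $q_t\pm q_t'$ lie in the same eigenspace $H^0(K_S+\epsilon+s\cdot\alpha+t\cdot\beta)$. This eigenspace has dimension one, because $t\ne0$.

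Consequently, if $p_t$ and $p_t'$ are linearly independent, there are constants $\lambda_t,\mu_t$ such that
$$q_t=\lambda_tp_t+\mu_tp_t',\qquad q_t'=\mu_tp_t+\lambda_tp_t' .$$
Multiplying these equations we get
\begin{equation}\label{quartic}
y_0y_1y_2y_3=F_t:=\lambda_t\mu_t(p_t^2+p_t'^2)+(\lambda_t^2+\mu_t^2)\,x_0x_1x_2x_3 .
\end{equation}

We write $\doteq$ for equality up to a nonzero constant. We call the index $t$ \emph{straight} if $q_t\doteq p_t$ and $q_t'\doteq p_t'$, and \emph{crossed} if $q_t\doteq p_t'$ and $q_t'\doteq p_t$.

\begin{claim}\label{crossed}
After a translation of the indices of the $x_v$, all three indices are crossed.
\end{claim}

\begin{proof}
By Lemma \ref{surface}, the image of $(x_0:\dots:x_3)$ is an irreducible surface $X\subset\PP^3$, invariant under the $T_g$. We first show that each index is straight or crossed.

\emph{Case 1: $p_t,p_t'$ are independent for all $t$.} We must show that all $\lambda_t\mu_t$ vanish. Suppose for instance that $\lambda_1\mu_1\ne0$.

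If $\lambda_t\mu_t=0$ for some $t$, then $F_1-F_t$ is a nonzero quadratic form in $p_1,p_1'$, since $x_0x_1x_2x_3=p_1p_1'$. It vanishes on $Y$ by (\ref{quartic}), so $p_1,p_1'$ are dependent, a contradiction.

Otherwise $F_1-F_2$ and $F_1-F_3$ are independent quartics containing $X$, so $\deg X\le3$. The equation of $X$ is semi-invariant, hence is one of the quadrics (\ref{quadrics}). By the assumption of Case 1 it is a diagonal one, $Q_{s,0}$. As $F_1-F_2$ is invariant, its quotient by $Q_{s,0}$ is a quadric with the same character as $Q_{s,0}$. Hence $F_1-F_2\doteq Q_{s,0}^2$. This is absurd, because $x_0^4$ does not appear in $F_1-F_2$.

The case where $q_t,q_t'$ are independent for all $t$ is symmetric.

\emph{Case 2: some pair $p_t,p_t'$ and some pair $q_{t'},q_{t'}'$ are dependent.} Say $p_1\doteq p_1'$. This is then the equation of $X$, so $p_t,p_t'$ are independent for $t=2,3$. The functions
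$$\rho_2:=p_2/p_2'\doteq(x_0/x_3)^2,\qquad \rho_3:=p_3/p_3'\doteq(x_0/x_2)^2$$
are algebraically independent on $X$. Dividing $F_2=F_3$ by $x_0x_1x_2x_3$ shows that
$$\lambda_2\mu_2(\rho_2+\rho_2^{-1})-\lambda_3\mu_3(\rho_3+\rho_3^{-1})$$
is constant. Hence $\lambda_2\mu_2=\lambda_3\mu_3=0$, and each of the indices $2,3$ is straight or crossed.

It follows that $t'=1$, and
$$q_1^2\doteq q_1q_1'=q_2q_2'\doteq p_2p_2'=p_1p_1'\doteq p_1^2 .$$
So the index $1$ is both straight and crossed.

We can now conclude in both cases. Translating the indices of the $x_v$ by $j$ exchanges $p_t$ and $p_t'$ for the two values $t\ne j$. So we may assume that all indices are straight, or that all are crossed. In the first case
$$y_0^2=q_1q_2/q_3'\doteq p_1p_2/p_3'=x_0^2,$$
against the independence of $x_0$ and $y_0$.
\end{proof}

Consider the rational functions $r_t:=y_t/x_0$ on $Y$, for $t=1,2,3$. By the claim, $y_jy_k\doteq x_0x_t$ and $y_0y_t\doteq x_jx_k$. Therefore
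\begin{equation}\label{segre}
y_t=x_0r_t,\qquad x_t\doteq x_0r_jr_k,\qquad y_0\doteq x_0r_1r_2r_3 .
\end{equation}
In other words, our eight sections give the map $(r_1,r_2,r_3)$ to $(\PP^1)^3$, followed by the Segre embedding. If $N_t$ is the polar divisor of $r_t$, then
\begin{equation}\label{moving}
L\sim N_1+N_2+N_3+D,\qquad D\ge0 .
\end{equation}

Next we read off the action of $G$ from (\ref{standard}) and (\ref{segre}). The elements with $\alpha(g)=0$ act on $(r_1,r_2,r_3)$ by changes of sign. All eight changes occur, since $\beta(g)$ and $\delta(g)$ can be chosen freely. An element with $\alpha(g)=j\ne0$ sends $r_j$ to a multiple of $r_j$, and each of the other two $r_t$ to a multiple of $1/r_t$.

In particular $G$ acts on the line with coordinate $r_t$ through a Klein four-group. Passing to the quotients gives a pencil $f_t\colon S\dashrightarrow\PP^1$ without fixed part. Since $\pi$ is \'etale, its member over a branch point is a double divisor $2H_t$, and $\pi^*H_t\sim2N_t$.

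Moreover, for $j\neq k$, the group $G$ acts through a group of order $16$ on the $\PP^3$ with coordinates $(1:r_j:r_k:r_jr_k)$. These four functions are linearly independent by (\ref{segre}). By Lemma \ref{surface}, $(r_j,r_k)$ is dominant. So $(f_j,f_k)$ is dominant, and $H_jH_k\ge1$.

The $H_t$ are nef, so (\ref{moving}) and Remark \ref{hodge} give
$$6\le(H_1+H_2+H_3)^2\le K_S^2=6 .$$
We conclude that $H_t^2=0$, $H_jH_k=1$ and $D=0$. Then $K_S-\sum H_t$ has trivial pull back to $Y$, so it belongs to $V$, and
$$2K_S\sim2H_1+2H_2+2H_3 .$$

Hence $f:=(f_1,f_2,f_3)\colon S\to(\PP^1)^3$ is a morphism with $f^*\hol(1,1,1)=\hol_S(2K_S)$. As $h^0(2K_S)=7$, its image lies in a divisor of type $(1,1,1)$. The image dominates each product of two factors, so it equals this divisor, which is therefore unique.

Thus $f$ is the bicanonical map. Its image projects birationally to $\PP^1\times\PP^1$, so its degree is $(2H_1)(2H_2)=4$. By the theorem of Mendes Lopes and Pardini \cite{mlp} quoted in the introduction, $S$ is a primary Burniat surface. \qed

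\section{Burniat surfaces with $K^2=4$ and intersections of five quadrics}\label{secondary}

We now classify the surfaces which have the property $(*)$ of Proposition \ref{ring4}.

Such a surface has exactly two Wu forms, $\phi$ and $\phi+\nu$. They have the same restriction to the plane $M:=\{\alpha_1=\alpha_2=0\}\subset G$, which is the zero set of $\nu$. We say that the surface is of \emph{type I} if this restriction is zero, and of \emph{type II} otherwise. The type depends only on the cohomology ring.

\begin{theo}\label{fivequadrics}
Let $S$ be a smooth projective surface with $p_g=q=0$ and $K^2=4$ satisfying $(*)$. Then $S$ is minimal of general type, and its canonical model is a free quotient by $\HH\times(\ZZ/2\ZZ)^2$ of a complete intersection of five quadrics in $\PP^7$.

All such surfaces of a given type lie in the same connected component of the moduli space.
\end{theo}

\begin{proof}
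As in Remark \ref{invariants}, $S$ is minimal of general type. Since $\nu$ does not factor, Lemma \ref{irregular} shows that no element of $V$ is irregular. So $q(Y)=0$, and $H^0(K_Y)$ contains each nontrivial character of $G$ exactly once.

\begin{claim}
Both Wu forms are nondegenerate.
\end{claim}

\noindent\emph{Proof of the claim.}
A degenerate Wu form has at least four irreducible odd representations, of dimension at most $2$. By Proposition \ref{index}, two non isomorphic ones $W,W'$ are contained in $H^0(Y,L)$, where $L$ is the associated line bundle.

A binary form splits into linear factors, so $\Sym^2W$ and $\Sym^2W'$ inject into $H^0(K_Y)$. They are isomorphic representations, hence have the same image. If $\dim W=1$, this gives $W=W'$, which is absurd.

If $\dim W=2$, let $y,y'$ be a basis of $W'$. Then $y^2,yy',y'^2$ are given by a basis $A_0,A_1,A_2$ of the binary quadratic forms $\Sym^2W$, with $A_0A_2=A_1^2$. A basis has no common root, so $A_0$ and $A_2$ are coprime. Therefore $A_0$ is a square, and $y\in W$, again a contradiction. \hfill$\Box$

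\medskip
The polar form of $\nu$ is $\alpha_1\wedge\alpha_2$. So the Pfaffians of the polar forms of $\phi$ and $\phi+\nu$ differ by the value of the former on a basis of $M$. By the claim, $M$ is Lagrangian for both. Hence
$$\phi=\alpha_1\beta_1+\alpha_2\beta_2+\lambda^2$$
for a basis $\alpha_1,\alpha_2,\beta_1,\beta_2$ of $V$ and some $\lambda\in V$.

In type I we have $\lambda\in\langle\alpha_1,\alpha_2\rangle$, and $\lambda^2$ is absorbed by changing the $\beta_i$. In type II we use that $\nu$ is invariant under all changes of basis of $\langle\alpha_1,\alpha_2\rangle$, and arrange $\lambda\equiv\beta_2$ modulo this plane. A term $\alpha_1^2$ is then absorbed by changing $\beta_1$. A term $\alpha_2^2$ is removed by passing to $\phi+\nu$ and changing $\beta_1$ again. So we may assume
$$\text{(I)}\quad\phi=\alpha_1\beta_1+\alpha_2\beta_2,\qquad\quad\text{(II)}\quad\phi=\alpha_1\beta_1+(\alpha_2+\beta_2)\beta_2 .$$
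In both cases $\phi$ is equivalent to the basic example of Section \ref{heis}.

Since $\nu$ is a relation, $\pi_1(S)\to G$ lifts to $\Pi:=G_\nu\cong\HH\times(\ZZ/2\ZZ)^2$. The lift is surjective, because the extension does not split. Let $Z\to Y\to S$ be the corresponding cover, of degree $32$, and let $L$ be the line bundle given by $\phi$.

The group $\hat\Pi=G_\nu\times_GG_\phi$ has the two quotients $G_\phi$ and $G_{\phi+\nu}=\hat\Pi/\langle(-1,-1)\rangle$. Let $W_0$ and $W_1$ be their irreducible odd representations. They are self dual of dimension $4$. The element $(-1,1)$, which induces the covering involution of $Z\to Y$, acts as $1$ on $W_0$ and as $-1$ on $W_1$. By the normal forms above, \emph{the group $\hat\Pi$ and its representation $W_0\oplus W_1$ depend only on the type.}

Proposition \ref{index} yields
$$W_0\subset H^0(Y,L),\qquad W_1\subset H^0(Z,L).$$
Let $x_0,\dots,x_3$ and $y_0,\dots,y_3$ be bases of $W_0$ and $W_1$ consisting of eigenvectors for the preimage of $M$.

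The invariant quadric $Q\in\Sym^2W_0$ vanishes on $Y$, since $p_g(S)=0$. By Lemma \ref{surface}, the $x_v$ map $Y$ dominantly to the smooth quadric $X:=\{Q=0\}\subset\PP^3$. In particular they satisfy no other quadratic equation.

An element $g\in M$ multiplies all $x_v^2$ and all $y_v^2$ by $(-1)^{\phi(g)}$. So the characters of the $x_v$ are self inverse in type I, and are not in type II. After renumbering and rescaling,
$$\text{(I)}\quad Q=x_0^2+x_1^2+x_2^2+x_3^2,\qquad\quad\text{(II)}\quad Q=x_0x_3-x_1x_2 .$$

The subspace of $H^0(K_Y)$ on which $M$ acts through $(-1)^\phi$ has dimension $3$ in type I and $4$ in type II. In both cases it is therefore spanned by the $x_v^2$, and it contains the $y_v^2$. By complete reducibility, there is an equivariant linear map
$$c\colon\langle y_0^2,\dots,y_3^2\rangle\to\langle x_0^2,\dots,x_3^2\rangle$$
between these subspaces of $\Sym^2W_1$ and $\Sym^2W_0$, such that $y_v^2=f_v:=c(y_v^2)$ on $Z$. Thus our eight sections give an equivariant rational map
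$$\varphi\colon Z\dashrightarrow Z_c:=\{\,Q(x)=0,\ \ y_v^2=f_v(x),\ v=0,\dots,3\,\}\subset\PP^7 .$$
The scheme $Z_c$ is finite and flat of degree $16$ over $X$. So it is a complete intersection surface of degree $32$, with dualizing sheaf $\hol(2)$.

\begin{claim}
$Z_c$ is reduced and irreducible.
\end{claim}

\noindent\emph{Proof of the claim.}
It suffices to show that the four divisors $\{f_v=0\}$ on $X$ are reduced and have no common components. Indeed, the functions $f_v/x_0^2$ are then independent modulo squares in $\CC(X)$, and the generic fibre of $Z_c\to X$ is a field.

The eight sections $x_v,y_v$ are linearly independent. Hence the eight quadrics $x_v^2,f_v$ are nonzero and pairwise non proportional on $X$.

In type I, the $x_v^2$ exhibit $X$ as a cover of a plane, branched on the four lines $x_v^2=0$. The $f_v$ define four further distinct lines, and the assertion follows.

In type II, $X=\PP^1\times\PP^1$ with coordinates $s=x_1/x_0$ and $t=x_2/x_0$. The $f_v$ define four distinct curves of bidegree $(1,1)$ in the coordinates $\sigma=s^2$, $\tau=t^2$. These curves are permuted transitively by $G$. If they are irreducible, the assertion follows as before. Assume that they are reducible.

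The group $G$ permutes the lines $\CC x_v$ by the double transpositions. So it acts on $s$ by maps $s\mapsto\kappa s^{\pm1}$, and $\kappa=\pm1$ if the exponent is $+1$, since $G$ has exponent $2$. Hence $G$ acts on $\sigma$ through a group of order $2$ exchanging $0$ and $\infty$, and likewise on $\tau$. Our four curves are therefore
$$\{\sigma=\sigma_i\}\cup\{\tau=\tau_j\},\qquad i,j\in\{1,2\},$$
where $\{\sigma_1,\sigma_2\}$ and $\{\tau_1,\tau_2\}$ are orbits with two elements.

These orbits are not both $\{0,\infty\}$, because no $f_v$ is proportional to an $x_w^2$. Say $\sigma_1,\sigma_2\in\CC^*$. Then a suitable ratio $r=y_v/y_w$ satisfies
$$r^2\doteq\frac{s^2-\sigma_1}{s^2-\sigma_2}.$$
Both $r$ and $s$ are rational functions on $Y$. So $Y$ dominates a curve of genus one, contradicting $q(Y)=0$. \hfill$\Box$

\medskip
The image of $\varphi$ is a surface, hence equals $Z_c$. On $Z$ the bundle $L$ is nef, and
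$$L^2=32\cdot K_S^2/4=32=\deg Z_c .$$
By Remark \ref{hodge}, our linear system has no fixed part. It then has no base points, and $\varphi$ is a birational morphism.

Since $\varphi^*\hol(2)=\hol_Z(K_Z)$, the canonical model of $Z$ is the normalization of $Z_c$. Its dualizing sheaf is isomorphic to the pull back of that of $Z_c$, so the conductor is trivial. Thus $Z_c$ is the canonical model of $Z$. The group $\Pi$ acts freely on it, because connected configurations of $(-2)$-curves are simply connected, and $Z_c/\Pi$ is the canonical model of $S$.

Finally, fix the type. The equivariant maps $c$ form a vector space. Those for which $Z_c$ has at most rational double points and $\Pi$ acts freely on $Z_c$ form a Zariski open subset, which is connected. Over this subset the $Z_c/\Pi$ form a flat family of canonical surfaces, and we have shown that it contains every surface of the given type.
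\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, ii) and iii)]
Property $(*)$ and the type are invariant under deformation. By Proposition \ref{ring4}, property $(*)$ holds on both components recalled in the introduction. These are distinct connected components \cite{BC2,BC3}, so by Theorem \ref{fivequadrics} they have different types, and each of them contains all the surfaces of its type.

By Remark \ref{invariants}, Theorem \ref{fivequadrics} applies to $S$. As $S$ has the same type as $B$, it lies in the component of $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{homotopy}]
i) Such a surface has $q=0$, $c_2=8$, and $b_2^+=1$ or $5$. In the second case $\chi(\hol)=3$ and $K^2=28>3c_2$, against the Bogomolov--Miyaoka--Yau inequality. So $p_g=0$, and Theorem \ref{main} applies.

ii) The two surfaces have different types, hence non isomorphic cohomology rings.

iii) The universal cover is spin if and only if $w_2$ comes from $H^2(\pi_1,\FF_2)$. For $\HH$, and hence for $\HH\times(\ZZ/2\ZZ)^2$, this group is spanned by products of classes of degree one. So the condition is equivalent to $(*)$, and the assertion follows from Theorem \ref{fivequadrics} and the preceding proof.
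\end{proof}

\begin{rema}
In type I the map $c$, taken modulo $Q$, depends on three parameters, and one of them is removed by rescaling the $y_v$. So there are at most two moduli. Hence the non nodal Burniat surfaces are those of type I, and the nodal and extended ones are those of type II.
\end{rema}

\begin{rema}\label{five}
A surface with $p_g=q=0$ and $K^2=5$ has no Wu form. Indeed $w_2^2\ne0$, whereas $(\xi\eta)^2=\xi^2\eta^2=0$ for $\xi,\eta\in V$, because torsion divisors have intersection number zero. One could take instead a square root of $K+E$, for a suitable class $E$ with $KE=-E^2=1$. What is then missing is an analogue of Lemma \ref{irregular} which bounds $h^0(K+E+\eta)$.
\end{rema}

\end{document}
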